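\documentclass[amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}

\def\mb#1{\mathbf{#1}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bO{\bm{\Omega}}
\def\bA{\mathbf{A}}

\begin{document}

\title{The Sagnac Effect for Free Beams and Terrestrial Ring Lasers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The beams of a ring laser propagate freely between mirrors: they bend, their spots move on the mirrors, and the two senses of circulation follow different curves. We include these effects in the Sagnac delay, in an arbitrary stationary space-time. We show that the delay is exactly an average of fluxes of a single field, so that it keeps the Aharonov-Bohm form to all orders. For any nondegenerate cavity we obtain the complete first order correction. It contains two terms which are absent from the fixed-path formula, and the coefficient of one of them is unbounded among stable cavities. For regular polygons with equal spherical mirrors the first order correction vanishes, and we give the second order one in closed form. For a terrestrial square ring of side 4 m the kinematic correction is below $6\times10^{-24}$ of the full rotation signal, more than five orders of magnitude less than the earlier estimate.
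\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Since the experiment of Sagnac \cite{sagnac,post} it has been known that two beams which travel around a rotating circuit in opposite senses take different times. To leading order the difference is
\beq
\Delta t=4\,\bO\cdot\mb S, \label{eq:sagnac}
\eeq
where $\bO$ is the rotation rate, $\mb S$ is the vector area of the circuit and $c=1$. Large ring lasers use this relation to monitor the rotation of the Earth, and have been proposed for measuring the Lense-Thirring effect \cite{bosi}. It is therefore useful to know how accurate it is.

If both beams are forced along one prescribed curve, the delay in a stationary space-time is exactly a circulation \cite{AM}. Its leading corrections due to acceleration and curvature were obtained by Kajari et al.\ \cite{kajari} and by Frauendiener \cite{frau}. Ruggiero and Tartaglia \cite{RT} applied the fixed-path formula to a terrestrial laboratory in flat space-time. They found that the analogy with the Aharonov-Bohm effect holds at lowest order only, and estimated the relative correction to (\ref{eq:sagnac}) as
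\beq
\varepsilon\simeq\Omega_\oplus^2R_\oplus L\simeq4\times10^{-19}\,(L/1\,\mathrm m), \label{eq:eps}
\eeq
where $L$ is the size of the instrument and $\Omega_\oplus$, $R_\oplus$ are the rotation rate and the radius of the Earth.

In a ring laser, however, the path is not prescribed. Maraner and Zendri \cite{MZ} pointed out that counter-propagating free rays differ. They solved the square which rotates about its symmetry axis, and concluded that the exact delay is no longer a circulation. They also remarked that, without this symmetry, the two rays need not meet the mirrors at the same points, and for the off-axis case they turned to a Mach-Zehnder interferometer. Caponio and Masiello \cite{CM} described the non-reversibility of free rays in terms of Finsler geometry, and recovered the circulation for reversible rays. To our knowledge, the corrections for a closed cavity with curved mirrors and arbitrary orientation have not been obtained.

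In this paper we derive them. The main results are the exact flux law (\ref{eq:flux}), the first order formula (\ref{eq:first}) for any nondegenerate cavity, and the second order formulae (\ref{eq:second}) and (\ref{eq:secondcurv}) for regular rings. They show that (\ref{eq:eps}) can be either far too small or far too large, according to the mirrors.

Section \ref{sec:found} contains the exact theory. In section \ref{sec:lab} we expand it in the laboratory frame, in section \ref{sec:reg} we treat regular rings and give numerical values, and section \ref{sec:conc} collects the conclusions. We work in geometrical optics, with ideal mirrors and empty space between them. Boldface denotes spatial vectors and $\wedge$ is the vector product.

\section{Foundations of the Sagnac Effect for Free Beams}\label{sec:found}

Let $N\ge3$ mirrors be at rest in coordinates in which the metric is independent of time and $g_{00}>0$. We write
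\beq
ds^2=g_{00}\,(dt-\mb a\cdot d\mb x)^2-\gamma_{ij}dx^idx^j,\qquad a_i=-g_{0i}/g_{00}.
\eeq
Along a future-directed null curve $dt=d\Lambda+\mb a\cdot d\mb x$, where $d\Lambda=(\gamma_{ij}dx^idx^j/g_{00})^{1/2}$. For a closed curve $C$ which has one vertex on each mirror, in a fixed cyclic order, we define
\beq
\Lambda[C]=\oint_Cd\Lambda,\qquad \Phi[C]=\oint_C\mb a\cdot d\mb x=\int\mb B\cdot d\mb S,\qquad \mb B=\bm\nabla\wedge\mb a ,
\eeq
where the surface integral is over any surface spanning $C$.

By Fermat's principle \cite{perlick,CM}, the spatial projections of light rays are the stationary curves of $\Lambda+\Phi$. The variation of a vertex along its mirror gives the law of reflection, that is, the continuity of the tangential wave vector at fixed frequency. Reversing a curve changes the sign of $\Phi$ only. Hence the round trip times $t_\pm$ of the two closed rays of the cavity are stationary values of $\Lambda\pm\Phi$, and they are attained in general on different curves $C_{\pm1}$.

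To compare them, let $C_\lambda$ be a stationary curve of $\Lambda+\lambda\Phi$, and let $T(\lambda)$ be the stationary value. Suppose that $C_\lambda$ is continuously differentiable in $\lambda$ for $-1\le\lambda\le1$; in the next section we prove this for every sufficiently small nondegenerate cavity. We use the argument of the Hellmann-Feynman theorem. The derivative $\partial_\lambda C_\lambda$ is an admissible variation, because its vertices slide along the mirrors, so it does not contribute to $dT/d\lambda$. Thus $dT/d\lambda=\Phi[C_\lambda]$, and
\beq
\boxed{\;\Delta t\equiv t_+-t_-=\int_{-1}^{1}\Phi[C_\lambda]\,d\lambda\;} \label{eq:flux}
\eeq

The delay is therefore exactly twice the mean flux of $\mb B$ through the loops $C_\lambda$. By the mean value theorem it also equals $2\Phi[C_{\lambda_*}]$ for one intermediate loop. The differences of optical length found in \cite{MZ} are all absorbed in this average. If the loop does not depend on $\lambda$ we recover the fixed-path formula of \cite{AM,RT}. The approximation $\Delta t\simeq2\Phi[C_0]$ is the counterpart of a familiar one for periodic orbits in magnetic billiards \cite{RUJ}. The analogy with the Aharonov-Bohm effect remains a formal one, since $\mb B$ does not vanish on the beams.

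A clock at rest at $\mb x_P$ measures $\Delta\tau=\sqrt{g_{00}(\mb x_P)}\,\Delta t$. In a ring laser the two resonant frequencies of the same order satisfy $\nu_+t_+=\nu_-t_-$. Denoting their mean by $\bar\nu$, we have
\beq
\frac{\nu_--\nu_+}{\bar\nu}=\frac{\Delta t}{\bar t},\qquad \bar t=\frac{t_++t_-}{2}, \label{eq:beat}
\eeq
which does not depend on the position of the detector.

\section{Ring Cavities in the Laboratory Frame}\label{sec:lab}

We use the proper reference frame of an observer at rest with respect to the cavity, so that $t$ is the proper time at the origin. Let $\bA$ be the proper acceleration of the origin, and $\bO$ the rotation rate of the frame relative to gyroscopes placed there (the sign is opposite to that of \cite{RT}). In flat space-time the metric is exactly
\beq
ds^2=(1+\bA\cdot\mb x)^2dt^2-|d\mb x+\bO\wedge\mb x\,dt|^2. \label{eq:flat}
\eeq
Curvature adds $E(\mb x,\mb x)+O(x^3)$ to $g_{00}$, adds $O(x^2)$ terms to $g_{0i}$, and adds $-\frac13K(\mb x\wedge d\mb x,\mb x\wedge d\mb x)$, up to cubic terms, to the spatial line element \cite{NZ}. Here $E$ is the tidal tensor and $K$ is the symmetric tensor dual to the spatial components of the Riemann tensor; in vacuum $K=-E$. Accordingly, at fixed $\bA$ and $\bO$, curvature changes $\mb a$ by $\delta\mb a=O(x^2)$, and $d\Lambda$ by
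\beq
\delta(d\Lambda)=-\Big[\tfrac12E(\mb x,\mb x)+\tfrac16K(\mb x\wedge\mb e,\mb x\wedge\mb e)+O(x^3)\Big]|d\mb x|,\qquad \mb e=\frac{d\mb x}{|d\mb x|}. \label{eq:dLambda}
\eeq

The mirrors are given smooth surfaces in these coordinates. We suppose that in Euclidean geometry they support a closed ray $\Gamma$, with vertices $\mb x_j$, sides $\mb d_j=\mb x_{j+1}-\mb x_j$ of length $l_j$, vector area $\mb S$, and incidence angles $\theta_j<\pi/2$. As coordinates on mirror $j$ we use the projection $\bm\xi_j$ on the tangent plane at $\mb x_j$. The Hessian of the perimeter is
\beq
H(\xi,\xi)=\sum_j\frac{|(\bm\xi_{j+1}-\bm\xi_j)^\perp|^2}{l_j}-2\sum_j\cos\theta_j\,\mathrm{II}_j(\bm\xi_j,\bm\xi_j). \label{eq:H}
\eeq
Here $\perp$ is the projection orthogonal to the side concerned, and $\mathrm{II}_j$ is the second fundamental form of the mirror, equal to $|\bm\xi_j|^2/R_j$ for a concave sphere of radius $R_j$. We call the cavity \emph{nondegenerate} if $H$ is invertible, and we assume this from now on. The same Hessian was used in \cite{santagata} to study mechanical misalignments.

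We expand in the size $L$ at fixed shape, so that the radii of the mirrors also scale with $L$. The first and second order corrections are the terms of $\Delta t$ of order $L^3$ and $L^4$. In the variable $\mb x/L$ the Fermat functional, divided by $L$, is smooth in $(L,\lambda)$ and is the Euclidean length at $L=0$. Straight segments have no conjugate points, so the travel time between consecutive spots is smooth in the spots and in $(L,\lambda)$. Since $H$ is invertible, the implicit function theorem gives a unique smooth family $C_\lambda$ near $\Gamma$, for all $|\lambda|\le1$ and all small $L$ of either sign. This proves the hypothesis of (\ref{eq:flux}) and justifies the Taylor expansions below.

We first find the travel time between two points $\mb m\mp\mb d/2$ in the metric (\ref{eq:flat}). In inertial coordinates the frame is the flow of the Killing field $u(X)=(1,\mb 0)+FX$, where $F(X^0,\mb X)=(\bA\cdot\mb X,\ \bA X^0+\bO\wedge\mb X)$. Put $d=(0,\mb d)$ and $u=(1+\bA\cdot\mb m,\ \bO\wedge\mb m)$. If emission and reception take place at the times $\mp t/2$, their separation is
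\beq
\cosh(tF/2)\,d+2F^{-1}\sinh(tF/2)\,u , \label{eq:sep}
\eeq
with the functions of $F$ defined by their series. This vector must be null. Let $l=|\mb d|$ and
\begin{gather}
p=\bA\cdot\mb m,\qquad w=\bO\cdot(\mb m\wedge\mb d),\qquad h=\bA\cdot(\bO\wedge\mb d),\qquad k=(\bA\cdot\mb d)\,\bA\cdot(\bO\wedge\mb m),\nonumber\\
Q=\tfrac14\big[|\bO\wedge\mb d|^2-(\bA\cdot\mb d)^2\big]-|\bO\wedge\mb m|^2 .
\end{gather}
Since $F$ is antisymmetric in the Minkowski product, the null condition reads
\beq
\big[(1+p)^2+Q\big]t^2-2wt=l^2-\tfrac13\big[(1+p)h+\Omega^2w-k\big]t^3-\tfrac1{12}A^2t^4 .
\eeq
We have omitted terms of degree four or more in $(\bA,\bO)$, and terms of degree three which are even in $\bO$. Solving by iteration, degree by degree, we get
\begin{align}
t_0&=l,\qquad t_1=w-lp,\nonumber\\
t_2&=l\Big(p^2-\frac Q2-\frac{l^2A^2}{24}\Big)+\frac{w^2}{2l}-2pw-\frac{l^2h}{6}, \label{eq:times}\\
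t_3^{\rm odd}&=w\Big[3p^2-Q-\frac{l^2}{6}(A^2+\Omega^2)\Big]+\frac{l^2}{6}(3ph+k).\nonumber
\end{align}
``Odd'' and ``even'' always refer to $\bO\to-\bO$. In flat space-time this operation exchanges $t_+$ and $t_-$, so that $\Delta t$ is twice the odd part of $t_+$.

Let $U_n$ be the sum of $t_n$ over the sides, regarded as a function of the spots, and let primes denote derivatives at $\Gamma$. Then $U_0'=0$ and $U_0''=H$. To first order the spots are displaced by $\xi=-H^{-1}U_1'=\xi^A+\xi^\Omega$, where $H\xi^A=f^A$, $H\xi^\Omega=f^\Omega$, and
\beq
\mb f^A_j=\tfrac12\big(l_{j-1}\bA^\perp_{j-1}+l_j\bA^\perp_j\big),\qquad \mb f^\Omega_j=\bO\wedge(\mb x_{j+1}-\mb x_{j-1}), \label{eq:forces}
\eeq
both projected on the tangent plane of mirror $j$. These expressions follow by differentiating $\sum l_jp_j$ and $-\sum w_j$. The first derivative also contains a multiple of $\mb d_{j-1}/l_{j-1}-\mb d_j/l_j$, which is normal to the mirror and drops out. As usual in variational perturbation theory, a second order error in the stationary point changes the stationary value at fourth order only. Hence
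\beq
t_+=U_0+U_1+\Big[U_2+\tfrac12U_1'\xi\Big]+\Big[U_3+U_2'\xi+\tfrac12U_1''\xi^2+\tfrac16U_0'''\xi^3\Big]+O(L^5). \label{eq:master}
\eeq

We now restore curvature. To first order a side of $C_\lambda$ obeys $d^2\mb x/ds^2=-\bA^\perp+2\lambda\,\mb e\wedge\bO$. It is therefore the chord between the spots $\mb x_j+\bm\xi_j^A+\lambda\bm\xi_j^\Omega$, displaced by
\beq
\big(l^2/4-s^2\big)\big(\tfrac12\bA^\perp+\lambda\,\bO\wedge\mb e\big),\qquad |s|\le l/2. \label{eq:sag}
\eeq
Let us interpolate linearly between the flat and the curved Fermat functionals. By the argument which gave (\ref{eq:flux}), the derivative of the stationary value is the integral of their difference along the stationary curve. The difference of the integrands has relative size $L^2$, and the stationary curve is within $O(L^3)$ of the first order curve just described. Consequently
\beq
t_\pm-t_\pm^{\rm flat}=\oint_{C_{\pm1}}\big[\delta(d\Lambda)\pm\delta\mb a\cdot d\mb x\big]+O(L^5), \label{eq:curv}
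\eeq
where the first order curves may be used. Equations (\ref{eq:times})--(\ref{eq:curv}) determine the delay through second order for every nondegenerate cavity.

Let us extract the first order correction. The odd part of the first bracket in (\ref{eq:master}) is $-\sum_j(2p_jw_j+l_j^2h_j/6+\mb f_j^\Omega\cdot\bm\xi_j^A)$. At this order (\ref{eq:curv}) adds $2\oint_\Gamma\delta\mb a\cdot d\mb x$ to $\Delta t$. On the other hand, $\Phi[\Gamma]=\sum_jw_j(1-2p_j)+\oint_\Gamma\delta\mb a\cdot d\mb x+O(L^4)$. Therefore, in any stationary space-time,
\beq
\boxed{\;\Delta t=2\Phi[\Gamma]+\frac13\sum_jl_j^2\,\bO\cdot(\bA\wedge\mb d_j)-2\,f^\Omega\!\cdot H^{-1}f^A+O(L^4)\;} \label{eq:first}
\eeq
The first term is the fixed-path result of \cite{kajari,frau,RT}. The second is due to the sag of the beams, and the third to the motion of the spots. Both are of the same order as the correction which the fixed-path formula retains.

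The third term can be much larger than that correction. Take a square of side $l$ and circumradius $r$, centered at the origin, with normal $\mb n$ and $A_n=\bA\cdot\mb n$. Let mirrors 1 and 3 be flat and mirrors 0 and 2 spherical, and put $G_j=1-2r/R_j$. The second term of (\ref{eq:first}) vanishes because $\sum\mb d_j=0$. By the central symmetry of $\Gamma$, $2\Phi[\Gamma]=4\bO\cdot\mb S+O(L^4)$. The projected force is $\mb f_j^\Omega=2(\bO\cdot\mb x_j)\mb n$, so we need only $z_j=\bm\xi_j^A\cdot\mb n$. By (\ref{eq:H}) these obey
\beq
(1+G_j)z_j-z_{j-1}-z_{j+1}=l^2A_n,\qquad G_1=G_3=1 .
\eeq
Thus $z_1=z_3$ and $G_0z_0-z_2=G_2z_2-z_0=2l^2A_n$, which gives
\beq
\Delta t=4\bO\cdot\mb S+8l^2A_n\,(\bO\cdot\mb x_0)\,\frac{G_2-G_0}{1-G_0G_2}+O(L^4). \label{eq:example}
\eeq
The in-plane Hessian has the same form, after alternating the signs of the displacements, with $2G_j-1$ in place of $G_j$. The cavity is nondegenerate and optically stable when $G_0G_2$ and $(2G_0-1)(2G_2-1)$ both lie in $(0,1)$ \cite{KL}. Now fix $G_0=3/4$ and let $G_2$ increase towards $4/3$. The second product tends to $5/6$, so the cavity remains stable, while the coefficient in (\ref{eq:example}) diverges. No estimate of the form (\ref{eq:eps}) can therefore hold uniformly over stable cavities.

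Conversely, symmetry can remove the first order correction altogether. Suppose that $\mb x\to-\mb x$ maps $\Gamma$ and the set of mirrors into themselves, preserving the cyclic order. In the rescaled variables, inversion combined with $L\to-L$ preserves $\Lambda$ and reverses $\Phi$. By the uniqueness of $C_\lambda$, the quantities $t_+/L$ and $t_-/L$ are exchanged under $L\to-L$. Hence \emph{for a centrally symmetric cavity $\Delta t$ is an even function of $L$, and all corrections of odd order vanish}.

\section{Regular Rings and Terrestrial Experiments}\label{sec:reg}

Let $\Gamma$ be a regular $N$-gon of circumradius $r$, centered at the origin, with equal spherical mirrors of radius $R$. We set
\beq
\sigma=\sin\frac\pi N,\quad \kappa=\cos\frac\pi N,\quad \mu=\frac rR,\quad \beta=\frac{2}{1-\mu},\quad \eta=\frac{\sigma^2}{\kappa^2-\mu},
\eeq
and use $r=1$ during the calculation, so that $l=2\sigma$ and $S=N\sigma\kappa$. The subscripts $n$ and $\parallel$ denote the parts normal and parallel to the plane of the ring, and $\chi=\bA_\parallel\cdot\bO_\parallel$.

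With $\mb v_j=\mb n\wedge\mb x_j$, a point of mirror $j$ is $(1-\zeta_j)\mb x_j+y_j\mb v_j+z_j\mb n$, where $\zeta_j=\mu(y_j^2+z_j^2)/2$ up to quartic terms. The Hessian (\ref{eq:H}) is diagonal on the Fourier modes of $y_j$ and $z_j$, with respective eigenvalues
\beq
2\sigma\Big(\cos^2\frac{J\pi}{N}-\mu\Big),\qquad 2\sigma\Big(\frac{1}{\sigma^2}\sin^2\frac{J\pi}{N}-\mu\Big),\qquad J=0,\dots,N-1 .
\eeq
Nondegeneracy means that none of them vanishes. The projected forces (\ref{eq:forces}) are $\mb f_j^A=2\sigma[\sigma^2(\bA\cdot\mb v_j)\mb v_j+A_n\mb n]$ and $\mb f_j^\Omega=4\sigma\kappa(\bO\cdot\mb x_j)\mb n$. Hence
\beq
y_j=\mb Y\cdot\mb v_j,\quad z_j=Z+\mb W\cdot\mb x_j,\qquad \mb Y=\eta\bA_\parallel,\quad Z=-\frac{A_n}{\mu},\quad \mb W=\beta\kappa\,\bO_\parallel . \label{eq:YZW}
\eeq

On each side we use the right-handed basis $(\bm\nu,\mb e,\mb n)$ in which $\mb m=\kappa\bm\nu$ and $\mb d=2\sigma\mb e$. Then
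\beq
p=\kappa A_\nu,\quad w=2\sigma\kappa\Omega_n,\quad h=2\sigma(A_n\Omega_\nu-A_\nu\Omega_n),\quad Q=\sigma^2(\Omega_\nu^2+\Omega_n^2-A_e^2)-\kappa^2(\Omega_e^2+\Omega_n^2),
\eeq
and $k=2\sigma\kappa A_e(A_e\Omega_n-A_n\Omega_e)$. For fixed vectors $\mb X$, $\mb X'$ and $N\ge3$, the average of $X_\nu$ over the sides is zero, and the averages of $X_\nu X'_\nu$ and of $X_eX'_e$ are both $\frac12\mb X_\parallel\cdot\mb X'_\parallel$. It follows that $\sum pw=\sum h=f^\Omega\cdot\xi^A=0$. There is thus no first order correction in flat space-time, for odd $N$ as well as for even $N$.

For the second order we need the changes of $\mb m$ and $\mb d$ which are linear and quadratic in (\ref{eq:YZW}):
\begin{align}
\delta\mb m&=(\sigma^2Y_\nu,\ \kappa^2Y_e,\ Z+\kappa W_\nu), & \delta\mb d&=2\sigma(-\kappa Y_e,\ -\kappa Y_\nu,\ W_e),\nonumber\\
\delta_2\mb m&=(-\kappa\bar\zeta,\ -\sigma\hat\zeta/2,\ 0), & \delta_2\mb d&=(-\kappa\hat\zeta,\ -2\sigma\bar\zeta,\ 0). \label{eq:var}
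\end{align}
Here the mean and the difference of $\zeta$ at the two ends of the side are
\beq
\bar\zeta=\frac\mu2\big[\sigma^2Y_\nu^2+\kappa^2Y_e^2+(Z+\kappa W_\nu)^2+\sigma^2W_e^2\big],\qquad \hat\zeta=2\mu\sigma\big[(Z+\kappa W_\nu)W_e-\kappa Y_\nu Y_e\big].
\eeq
From (\ref{eq:var}) we obtain $\delta p=\bA\cdot\delta\mb m$, $\delta h=\bA\cdot(\bO\wedge\delta\mb d)$, and
\begin{align}
\delta l&=-2\sigma\kappa Y_\nu, & \delta w&=2\sigma\big[(\sigma^2-\kappa^2)Y_\nu\Omega_n-Z\Omega_\nu-\kappa\mb W\cdot\bO\big],\nonumber\\
\delta_2l&=-2\sigma\bar\zeta+\frac{|\delta\mb d^\perp|^2}{4\sigma}, & \delta_2w&=\bO\cdot(\delta\mb m\wedge\delta\mb d)-4\sigma\kappa\bar\zeta\,\Omega_n .
\end{align}
The part of $\delta Q$ linear in $\mb W$ is $2\kappa^2W_\nu\Omega_\nu\Omega_n-2\sigma^2W_e(\Omega_e\Omega_n+A_eA_n)$. The cubic change of $l$ is $\kappa^2Y_e\hat\zeta$ plus terms even in $\mb W$. Finally, $\delta_2(lp)=l\,\bA\cdot\delta_2\mb m+\delta l\,\delta p+p\,\delta_2l$.

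Let $\langle\cdot\rangle$ denote the odd part divided by $2S$, and recall that $\mb W$ is odd while $\mb Y$ and $Z$ are even. Inserting these variations in (\ref{eq:times}) and averaging over the sides, we find for the last bracket of (\ref{eq:master})
\begin{align}
\langle U_3\rangle&=\Omega_n\Big[\Big(\kappa^2-\frac{5\sigma^2}{3}\Big)\Omega_n^2+\Big(\frac{\kappa^2}{2}-\frac{7\sigma^2}{6}\Big)\Omega_\parallel^2+\Big(\frac{3\kappa^2}{2}-\frac{5\sigma^2}{6}\Big)A_\parallel^2-\frac{2\sigma^2}{3}A_n^2\Big]+\frac{2\sigma^2}{3}A_n\chi,\nonumber\\
\langle U_2'\xi\rangle&=\frac{(1+\kappa^2)A_n\,\bA\cdot\mb W-(3\kappa^2-\sigma^2)\Omega_n\,\bO\cdot\mb W}{2\kappa}+\frac{2\sigma^2}{3}\big(A_n\,\bO\cdot\mb Y-4\Omega_n\,\bA\cdot\mb Y\big)+Z(\chi-2A_n\Omega_n),\nonumber\\
\langle\tfrac12U_1''\xi^2\rangle&=\frac{\Omega_n}{2}\big[(\kappa^2-\sigma^2-\mu)Y^2-2\mu Z^2-\mu W^2\big]+\frac{\mu(1+\kappa^2)Z\,\bA\cdot\mb W+\kappa^2A_n\,\mb Y\cdot\mb W}{2\kappa},\nonumber\\
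\langle\tfrac16U_0'''\xi^3\rangle&=\tfrac12\kappa\mu Z\,\mb Y\cdot\mb W .
\end{align}
Since $\mu Z=-A_n$, the terms in $\bA\cdot\mb W$ and in $\mb Y\cdot\mb W$ cancel in the sum. Substituting (\ref{eq:YZW}) and restoring $r$, we arrive at
\beq
\boxed{\;\Delta t^{\rm flat}=4S\Big\{\Omega_n+r^2\Big[\Omega_n\big(c_1\Omega_n^2+c_2\Omega_\parallel^2+c_3A_\parallel^2+c_4A_n^2\big)+c_5A_n\chi\Big]\Big\}+O(r^5)\;} \label{eq:second}
\eeq
with
\begin{gather}
c_1=\kappa^2-\frac{5\sigma^2}{3},\qquad c_2=\frac{\kappa^2}{2}-\frac{7\sigma^2}{6}-\frac\beta2(3\kappa^2-\sigma^2)-\frac{\mu\beta^2\kappa^2}{2},\nonumber\\
c_3=\frac{3\kappa^2}{2}-\frac{\sigma^2}{6}(5+13\eta+3\eta^2),\qquad c_4=\frac1\mu-\frac{2\sigma^2}{3},\qquad c_5=\frac{2\sigma^2}{3}(1+\eta)-\frac1\mu .
\end{gather}
For even $N$ the remainder is $O(r^6)$, by central symmetry.

Two special cases provide checks. For $N=4$, $\bA=0$ and $\bO\parallel\mb n$, the relative correction is $-\Omega^2r^2/3$, as found in \cite{MZ}. If both $\bA$ and $\bO$ are parallel to $\mb n$, all spots have the same height $z$ and radius $\rho(z)$. The exact null condition for a side is then $(1+Az)\sinh(At/2)=A\rho\sin(\pi/N+\Omega t/2)$, and making $t$ stationary in $z$ reproduces $c_1$ and $c_4$ for every $N$.

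Next we evaluate the curvature contribution (\ref{eq:curv}). On a side $\mb x=\kappa\bm\nu+s\mb e$, $|s|\le\sigma$, the odd displacement of the ray is $\delta\mb x=(\kappa W_\nu+sW_e)\mb n+(\sigma^2-s^2)\,\bO\wedge\mb e$. By (\ref{eq:dLambda}) it changes $\int\delta(d\Lambda)$ by
\beq
-\int_{-\sigma}^{\sigma}\Big[E(\mb x,\delta\mb x)+\frac\kappa3K\Big(\mb n,\ \delta\mb x\wedge\mb e+\mb x\wedge\frac{d\,\delta\mb x}{ds}\Big)\Big]ds .
\eeq
The average of this expression over the sides is $2\sigma\kappa\,\mathcal R$, where $\mathrm{tr}_\parallel E=\mathrm{tr}\,E-E_{nn}$ and
\beq
\mathcal R=\frac{\sigma^2}{9}\big(3\,\mathrm{tr}_\parallel E+4K_{nn}\big)\Omega_n-\Big[\frac{\sigma^2}{3}+\frac\beta6(3\kappa^2+\sigma^2)\Big]E(\mb n,\bO_\parallel)+\Big[\frac{2\sigma^2}{9}+\frac{\beta\kappa^2}{3}\Big]K(\mb n,\bO_\parallel).
\eeq
The even displacement has the components $\delta x_n=Z+A_n(\sigma^2-s^2)/2$ and $\delta x_\nu=\sigma^2Y_\nu-\kappa Y_es+A_\nu(\sigma^2-s^2)/2$. It changes the flux of $\delta\mb B=\bm\nabla\wedge\delta\mb a$ by $\oint\delta\mb B\cdot(\delta\mb x\wedge d\mb x)$. Here only the linear part $\mathcal B\mb x$ of $\delta\mb B$ matters, and the matrix $\mathcal B$ is traceless. The integral equals $S\,\mb n\cdot\mathcal B\mb x_*$, with
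\beq
\mb x_*=r^2\Big[\Big(\frac{\sigma^2}{3}-\frac1\mu\Big)A_n\mb n+\frac{\sigma^2}{3}(1+2\eta)\bA_\parallel\Big].
\eeq
This is the change produced by translating the polygon through $\mb x_*$. Therefore
\beq
\boxed{\;\Delta t=\Delta t^{\rm flat}+2\oint_{\Gamma+\mb x_*}\delta\mb a\cdot d\mb x+4Sr^2\,\mathcal R+O(r^5)\;} \label{eq:secondcurv}
\eeq
The flux of $\mathcal B\mb x$ through $\Gamma$ vanishes, so both new terms are $O(r^4)$. \emph{A regular ring thus has no first order correction in any stationary space-time.}

For the beat frequency (\ref{eq:beat}) we also need $\bar t$. The even part of (\ref{eq:master}), together with (\ref{eq:curv}), gives
\begin{align}
\frac{\bar t}{Nl}=1+r^2\Big[&\Big(\kappa^2-\frac{\sigma^2}{2}\Big)\Omega_n^2+\Big(\frac{\kappa^2-\sigma^2}{4}-\frac{\beta\kappa^2}{2}\Big)\Omega_\parallel^2+\Big(\frac{\kappa^2}{2}+\frac{\sigma^2}{12}-\frac{\sigma^2\eta}{4}\Big)A_\parallel^2\nonumber\\
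&+\Big(\frac{1}{2\mu}-\frac{\sigma^2}{6}\Big)A_n^2-\frac{3\kappa^2+\sigma^2}{12}\,\mathrm{tr}_\parallel E-\frac{\kappa^2}{6}K_{nn}\Big]+O(r^3).
\end{align}
Hence the fractional beat frequency has no first order correction either, wherever the detector is placed. The proper delay $\Delta\tau$ read by a clock away from the center still contains the factor $1+\bA\cdot\mb x_P$, which is just the rate of that clock.

We can now put in numbers. For a square,
\beq
c_1=-\frac13,\quad c_2=-\frac13-\frac{1}{(1-\mu)^2},\quad c_3=\frac13-\frac{13\eta}{12}-\frac{\eta^2}{4},\quad c_4=\frac1\mu-\frac13,\quad c_5=\frac{1+\eta}{3}-\frac1\mu,
\eeq
with $\eta=1/(1-2\mu)$. Take a side of 4 m, as in the Wettzell ring \cite{santagata}, and $R=4$ m. Then $\mu=1/\sqrt2$ and $(c_1,\dots,c_5)\simeq(-0.33,-12.0,1.49,1.08,-1.89)$.

Since $(\Omega_\oplus r)^2\simeq4.7\times10^{-25}$, the rotational terms of (\ref{eq:second}) are less than $6\times10^{-24}$ of $4\Omega_\oplus S$, for every orientation. The acceleration terms are of relative order $10^{-36}$ for the centripetal acceleration considered in \cite{RT}, and $10^{-31}$ for $A=9.8\ \mathrm{m\,s^{-2}}$. For the same ring, (\ref{eq:eps}) gives $1.6\times10^{-18}$. The scale of the curvature terms in (\ref{eq:secondcurv}) is set by the tidal field, $GM_\oplus r^2/R_\oplus^3\simeq1.4\times10^{-22}$; this last figure is an order of magnitude estimate.

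By contrast, if only one mirror of this square is curved, (\ref{eq:example}) gives the relative correction $2A_n(\bO\cdot\mb x_0)/\Omega_n$. For a horizontal ring on the Earth this is $6\times10^{-16}$ times an orientation factor, while the fixed-path formula gives zero at this order.

In all these formulae $\bO$ is the local rotation rate, which includes the Thomas, de Sitter and Lense-Thirring contributions. In flat space-time, for a laboratory moving with speed $V$, it is the familiar vorticity $\bO_\oplus/(1-V^2)$ of a rigidly rotating frame, which is identified with $\bO_\oplus$ in \cite{RT}. The difference, $V^2\le2.4\times10^{-12}$, concerns the relation between the local and the astronomical rates, and not the response of the cavity.

\section{Conclusions}\label{sec:conc}

We have computed the Sagnac delay for the closed rays which a ring cavity actually supports. In any stationary space-time it is exactly a mean flux, even though the two beams follow different curves. For every nondegenerate cavity we obtained the full first order correction. It depends on the curvature of the mirrors, and can exceed the fixed-path estimate by an arbitrarily large factor. All odd orders vanish for centrally symmetric cavities. For regular rings the first order vanishes as well, and we evaluated the second order for any number of mirrors and any orientation, including the effects of curvature.

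The expansions are asymptotic at fixed cavity shape, and their remainders are not uniform near degeneracy. They refer to the geometry of the mirrors in the working instrument, and leave out diffraction, polarization and the gain medium. Within these limits, a terrestrial square ring with equal mirrors obeys (\ref{eq:sagnac}) with a kinematic error of a few parts in $10^{24}$, provided that $\bO$ and $t$ are referred to its center.

\end{document}
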